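\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cx}[1]{\llbracket #1\rrbracket}
\newcommand{\gst}{\widehat{g_4}}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Cone}{Cone}

\title{Infinitely many obstructions to squeezedness}
\author{Claude}
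\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Slice torus invariants agree on squeezed knots, so any two that differ obstruct squeezedness. We compute the $\mathfrak{sl}_N$ invariants $s_N$, for all $N$, on an explicit family of knots, and find that they give infinitely many independent obstructions. Hence the concordance group modulo squeezed knots has a free summand of infinite rank, which answers a question of Feller, Lewark and Lobb. We also deduce Lewark's conjecture that $\tau,s_2,s_3,\ldots$ are linearly independent, and we construct knots of stable slice genus exactly $2-1/k$ for every $k\geq1$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}[Feller--Lewark--Lobb \cite{sqz}]
A knot is \emph{squeezed} if some connected oriented smooth cobordism of least possible genus from a positive torus knot to a negative torus knot passes through it.
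\end{definition}

The squeezed knots form a subgroup $\cS$ of the smooth concordance group $\cC$. Feller, Lewark and Lobb showed that $\cS$ contains every alternating knot, every quasipositive knot, and at least $243$ of the $249$ prime knots with up to ten crossings. They also found four knots outside $\cS$, and asked how much $\cS$ misses: does $\cC/\cS$ have a free abelian subgroup, or even summand, of infinite rank \cite[Section~3]{sqz}? The answer to both is yes.

\begin{proposition}\label{prop:summand}
The group $\cC/\cS$ has a direct summand isomorphic to $\bigoplus_{\mathbb N}\Z$.
\end{proposition}

We need only the first of the obstructions in \cite[Proposition~1.4]{sqz}, namely that all slice torus invariants take the same value on a squeezed knot. For $N\geq2$, let $s_N\colon\cC\to\frac1{N-1}\Z$ be the slice torus invariant coming from $\mathfrak{sl}_N$ Khovanov--Rozansky homology \cite{lobb1,lobb2,wu}. We normalize it to be $1$ on the positive trefoil, so $s_2$ is half the Rasmussen invariant. It turns out that no relation among the $s_N$ persists outside $\cS$.

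\begin{proposition}\label{prop:independent}
There are knots $Z_2,Z_3,\ldots$ such that, for all $n,N\geq2$,
\[
s_N(Z_n)=\begin{cases}1/(N-1)&\text{if }n=N,\\ 0&\text{otherwise.}\end{cases}
\]
Moreover, the invariants $q_M,\tau,s_2,s_3,s_4,\ldots$ are linearly independent.
\end{proposition}

Here $\tau$ is the Ozsv\'ath--Szab\'o invariant and $q_M$ is the invariant of Iida--Taniguchi \cite{IT}. The first statement is optimal: any finitely many of the $s_N$ can be given arbitrary values in their target groups simultaneously.

The independence of $\tau,s_2,s_3,\ldots$ was conjectured by Lewark \cite{lew14}. Using pretzel knots, he proved it for each set $\{\tau,s_2,s_3,s_N\}$ with $N\geq4$. Further independent slice torus invariants, finitely many, have since come from Khovanov homology over finite fields \cite{LZ,schuetz} and from gauge theory \cite{ISST}. The closest approach to Proposition~\ref{prop:summand} that we know of is Lewark's homomorphism from $\cC$ to a local equivalence group, which vanishes on squeezed knots with zero Rasmussen invariant \cite{lew24}. Its image has infinite rank provided that a conjectured computation for Whitehead doubles holds. Lipshitz \cite{lipshitz} has found free summands of infinite rank in such local equivalence groups, and obtains at least six new homomorphisms on $\cC$.

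Both propositions follow from a single computation. The knots $K_k$ are described in Definition~\ref{def:knots}.

\begin{theorem}\label{thm:main}
There are knots $K_0,K_1,K_2,\ldots$ such that, for all $k\geq0$ and $N\geq2$,
\[
s_N(K_k)=\min\Bigl(k,\ 1+k\,\frac{N-2}{N-1}\Bigr).
\]
\end{theorem}

The two terms in the minimum come from two simple cobordisms, and the point is that the better one changes at $N=k+1$. There both are sharp, which has a further consequence. Write $\gst(K)=\lim_{n\to\infty}g_4(K^{\# n})/n$ for the stable slice genus \cite{livstable}. Write $\ell(K)$ for the largest value taken on $K$ by a slice torus invariant. It is asked in \cite{values} whether $\ell(K)$ is always an integer.

\begin{proposition}\label{prop:stable}
For every $k\geq1$ there is a knot $Y_k$ with $\gst(Y_k)=\ell(Y_k)=2-1/k$. Every rational number equals $\ell(K)$ for some knot $K$.
\end{proposition}

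We do not decide the squeezedness of $10_{130}$ and $10_{141}$, the two knots left open in \cite{sqz}.

\subsection*{Plan of the paper}
In Section~\ref{sec:defs} we construct the knots $K_k$ and the two cobordisms. In Section~\ref{sec:obs} we prove Theorem~\ref{thm:main} and deduce the three propositions. Section~\ref{sec:open} lists some problems that remain. The complexes of some rational tangles are computed in Appendix~\ref{app}. No computer calculation is used.

\section{Definitions, examples, and constructions}\label{sec:defs}

\subsection{Slice torus invariants}
We write $\cC$ additively. A \emph{slice torus invariant} \cite{livingston,lew14} is a homomorphism $\phi\colon\cC\to\R$ with $\phi\leq g_4$, such that equality holds on positive torus knots. Any such $\phi$ satisfies $\phi\leq\gst$. It also satisfies the slice-Bennequin inequality \cite[Section~5]{lew14}: if $K$ has a diagram of writhe $w$ with $n$ Seifert circles, then
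\begin{equation}\label{eq:bennequin}
\phi(K)\geq(w-n+1)/2 .
\end{equation}

\subsection{Tangles}
Our tangles are oriented and have four ends, labeled NW, NE, SW and SE. We write $X+Y$ for the tangle obtained by putting $Y$ to the right of $X$ and joining the adjacent ends, and $XY$ for vertical stacking. The closure $\num(X)$ joins NW to NE and SW to SE. The closure $\den(X)$ joins NW to SW and NE to SE.

A tangle is \emph{upward} if its incoming ends are SW and SE. Examples are the trivial two-strand braid $\one$ and the powers of the positive crossing $\sigma$. Rotating an upward tangle $X$ by $\pi$ in the plane gives a \emph{downward} tangle $\hat X$, with the same crossing signs. A tangle is \emph{antiparallel} if its incoming ends are SW and NE. There are two antiparallel tangles without crossings or circles: $I$, with two horizontal arcs, and $E$, with two vertical arcs.

We shall use three kinds of sum:
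\begin{itemize}
\item antiparallel plus antiparallel, which is antiparallel;
\item antiparallel plus upward, which is upward;
\item upward plus downward, which is antiparallel.
\end{itemize}
By the second Reidemeister move, the operations $X\mapsto X+\hat\sigma^{-1}$ and $Y\mapsto Y+\sigma$ are mutually inverse, up to isotopy, between upward and antiparallel tangles. For $m\geq0$ put
\[
Q_m=\sigma^m+\hat\sigma^{-1},\qquad\text{so that}\qquad Q_m+\sigma=\sigma^m .
\]

\begin{example}
We have $Q_0=E$ and $Q_1=I$. The tangle $V=Q_2$ is the clasp in which two antiparallel vertical strands make two positive crossings, and we always draw it in this way. Smoothing one of the two crossings turns $V$ into $I$. The closure $\num(V)$ is the unknot, and $\den(V)$ is a Hopf link.
\end{example}

\subsection{The knots}

\begin{definition}\label{def:knots}
Let
\[
U=(V+\sigma^3)\,\sigma^{-5},\qquad T=U+\hat\sigma^3 ,
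\]
and define
\[
K_k=\num(V+\underbrace{T+\cdots+T}_{k}),\qquad J=\den(T).
\]
\end{definition}

The strands of $U$ join diagonally opposite ends, and those of $T$ join NW to NE and SW to SE. Neither tangle has a closed component. So $K_k$ and $J$ are knots, and $K_0$ is the unknot. We have
\[
J=\den(U)\mathbin{\#}T_{2,3}.
\]
Here $\den(U)$ is the closure of the $3$-braid $\sigma_1\sigma_2^3\sigma_1\sigma_2^{-5}$. It is the mirror image of the pretzel knot $P(5,-3,2)=10_{125}$, which Lewark used to distinguish $s_2$ from $s_3$ \cite{lew14}.

\begin{lemma}\label{lem:cobordisms}
For $k\geq1$ we have $g_4(K_k)\leq k$ and $g_4(K_k-kJ)\leq1$. Every slice torus invariant $\phi$ satisfies
\[
1\ \leq\ \phi(K_k)\ \leq\ \min\bigl(k,\ 1+k\,\phi(J)\bigr).
\]
\end{lemma}

\begin{proof}
In each copy of $U$, one band turns $V$ into $I$, and so turns $U$ into $\sigma^{-2}$. A second band turns this into $\sigma^{-3}$. We obtain a cobordism of genus $k$ from $K_k$ to the pretzel knot in which each $T$ is replaced by $\sigma^{-3}+\hat\sigma^3$. A band between the NW and NE ends of this last tangle lets its two columns untwist against each other, leaving $I$ and a split unknot. So $k$ bands turn the pretzel knot into an unlink of $k+1$ components. It is therefore slice, and $g_4(K_k)\leq k$.

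Next let $X=T+\cdots+T$. A band between the two strands joining $V$ to $X$ turns $K_k$ into $\num(V+E+X)=\den(V)\mathbin{\#}\den(X)$. A second band turns the Hopf link $\den(V)$ into an unknot. Since $\den(X)=J^{\#k}$, we get $g_4(K_k-kJ)\leq1$. These two bounds give the upper bound on $\phi(K_k)$.

Finally, $V$ has writhe $2$ and its oriented resolution is $I$ with one extra circle. The tangle $T$ has writhe $3$ and its oriented resolution is $E$ with two extra circles. So our diagram of $K_k$ has writhe $3k+2$ and $1+2k+k$ Seifert circles. Now apply \eqref{eq:bennequin}.
\end{proof}

\section{Obstructions}\label{sec:obs}

By Lemma~\ref{lem:cobordisms}, Theorem~\ref{thm:main} needs an upper bound on $s_N(J)$ and a lower bound on $s_N(K_k)$. The first will come from a chain map into the complex of the tangle $V+Q_3$, and the second from a chain map out of it. We fix $N\geq2$ until Subsection~\ref{subsec:consequences}.

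\subsection{The \texorpdfstring{$\mathfrak{sl}_N$}{sl(N)} framework}
Let $R=\C[h]$ with $\deg h=2$, and put
\[
P(x)=x^N-h^N,\qquad A=R[x]/(P),\qquad \deg x=2 .
\]
We use the equivariant foam version \cite{ETW,RobertWagner} of Khovanov--Rozansky homology \cite{KR}, with the equivariant parameters specialized to the roots of $P$. Differentials raise homological degree. The shift $\{a\}$ raises quantum degree by $a$, and $[1]$ lowers homological degree by $1$. Chain maps preserve both degrees. For a polynomial $p$ we write $p[u,v]$ and $p[u,v,w]$ for its divided differences. These are symmetric polynomials in their arguments.

We use the following standard facts. For (F1) and (F2) see \cite{ETW,KR,RobertWagner}, for (F3) see \cite{gornik,RoseWedrich} and \cite[Section~3.2]{ETW}, and for (F4) see \cite{lobb2}.

\begin{enumerate}
\item[(F1)] A tangle diagram $X$ has a bounded complex $\cx X$ of webs and foams. Its homotopy type is an isotopy invariant, and the construction is compatible with planar gluing. If $B$ is the upward web with one thick edge, then
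\[
\cx\sigma=\bigl(B\{N\}\to\one\{N-1\}\bigr),\qquad
\cx{\sigma^{-1}}=\bigl(\one\{1-N\}\to B\{-N\}\bigr),
\]
with $\one$ in homological degree $0$ in both cases. The differential of $\cx\sigma$ spans the space of degree-preserving maps between its two terms. Also $\cx\sigma B\simeq B\{N+1\}[1]$.

\item[(F2)] Dotted cobordisms between webs without thick edges act through the Frobenius algebra $A$. A circle contributes a tensor factor $A\{1-N\}$, a dot is multiplication by $x$, and merging is multiplication in $A$. Saddles have degree $N-1$. The maps $E\to I$ are the dotted saddles, and so are the maps $I\to E$. The endomorphism ring of $E$, or of $I$, is $A\otimes_RA$. A saddle followed by its reverse is $\varepsilon P[u,v]$, where $u$ and $v$ are the dots on the two arcs and $\varepsilon=\pm1$ depends on conventions.

\item[(F3)] Inverting $h$ and coloring every thin facet by the root $h$ defines a functor $X\mapsto X_h$ to graded $\C[h^{\pm1}]$-modules. It takes gluing to tensor product. It sends a web with a thick edge to zero, and any other web to a free module of rank one. It sends dots to $h$ and saddles to isomorphisms. For a knot, the homology of $\cx K[h^{-1}]$ lies in degree $0$. It is the sum of $N$ free modules of rank one, one for each root of $P$, and $H^0(\cx K_h)$ is one of them.

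\item[(F4)] For a knot $K$, the least quantum degree of a homogeneous class in $H^0(\cx K)$ that is not $R$-torsion is $(N-1)(2s_N(K)-1)$.
\end{enumerate}
Setting $h=1$ turns (F4) into the usual definition of $s_N$ by Gornik's filtration. Some authors exchange the two complexes in (F1), which amounts to taking mirror images.

For a complex $X$ of closed webs, let $j(X)$ be the least quantum degree of a homogeneous class in $H^0(X)$ with nonzero image in $H^0(X_h)$. The complex $\cx K$ is defined over $\C[h^N]$. So multiplying $h$ by $N$-th roots of unity acts on it, preserving degrees and permuting the $N$ summands in (F3) transitively. Hence
\begin{equation}\label{eq:j}
j(\cx K)=(N-1)(2s_N(K)-1).
\end{equation}

Adapting a term from Floer theory, we call a chain map $f\colon X\to X'$ \emph{local} if $f_h$ is injective on homology. Graded $\C[h^{\pm1}]$-modules are free, so the K\"unneth formula shows that local maps remain local when glued to each other or to identity maps. For complexes of closed webs,
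\begin{equation}\label{eq:local}
\text{a local map }X\to X'\text{ gives }j(X')\leq j(X).
\end{equation}

\subsection{The tangles \texorpdfstring{$Q_m$}{Qm}}
Write $l$ and $r$ for the dots on the left and right arcs of $E$. Let $\delta$ denote $l-r$ on $E$, and the top dot minus the bottom dot on $I$. Let $S\colon E\to I$ and $S^*\colon I\to E$ be the saddles. A saddle is connected, so its composite with $\delta$ on either side is zero. In describing a differential, we write $dX=aY$ to mean that its component from the term $X$ to the term $Y$ is the map $a$.

\begin{definition}
For $m\geq1$, the complex $\sQ_m$ has terms
\begin{align*}
I_i&=I\{(m-1)(N-1)+2i\} &&(0\leq i\leq m-1),\\
E_i&=E\{m(N-1)+2i-2\} &&(2\leq i\leq m),
\end{align*}
with $I_i$ and $E_i$ in homological degree $-i$. Its differential is
\[
dI_i=\begin{cases}\delta I_{i-1}&i\text{ odd},\\0&i\text{ even},\end{cases}
\qquad
dE_i=\begin{cases}SI_{i-1}+\delta E_{i-1}&i\text{ odd},\\ SI_{i-1}&i\text{ even}.\end{cases}
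\]
\end{definition}

For instance, $\sQ_5$ is the zigzag
\[
I_0\xleftarrow{\delta}I_1\xleftarrow{S}E_2\xleftarrow{\delta}E_3\xrightarrow{S}I_2\xleftarrow{\delta}I_3\xleftarrow{S}E_4\xleftarrow{\delta}E_5\xrightarrow{S}I_4 .
\]
Its initial segments give $\sQ_2$, $\sQ_3$ and $\sQ_4$, up to a shift.

\begin{lemma}\label{lem:zigzag}
For $m\geq1$ we have $\cx{Q_m}\simeq\sQ_m$.
\end{lemma}

The case $m=2$ is Krasner's simplification of a clasp \cite{krasner}, which Lewark and Lobb used for computations with deformed potentials \cite{LL}. For $N=2$, such zigzags are familiar from \cite{KWZ}. We give a proof in Appendix~\ref{app}.

\subsection{Two chain maps}
Let $\sW=\sQ_2+\sQ_3$, so that $\sW\simeq\cx{V+Q_3}$. Its terms fall into three rows, one for each term of $\sQ_2$.

The two copies of $I$ in $\sQ_2$ give two copies of $\sQ_3$. We call their terms $I_i,E_i$ (in degree $-i$) and $I_i',E_i'$ (in degree $-i-1$). The copy of $E$ in $\sQ_2$ gives the terms
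\[
e_i=E+I_i\quad(i=0,1,2),\qquad C_i=E+E_i\quad(i=2,3),
\]
in degree $-i-2$. Each $e_i$ is a copy of $E$. Each $C_i$ is a copy of $E$ with a circle between its arcs, and we call the dot on that circle $c$.

For a polynomial $p(c)$ with coefficients in $A\otimes_RA$, let $pC_i$ be the map $E\to C_i$ that creates the circle and decorates by $p$. By (F2), the maps $C_i$, $cC_i,\ldots,c^{N-1}C_i$ identify $C_i$ with a sum of $N$ shifted copies of $E$. The saddle of $\sQ_2$ merges the circle with the left arc, and the saddles of $\sQ_3$ merge it with the right arc. So the differential of $\sW$ is
\begin{gather*}
dI_0=dI_2=0,\qquad dI_1=\delta I_0,\qquad dE_2=SI_1,\qquad dE_3=\delta E_2+SI_2,\\
dI_0'=\delta I_0,\qquad dI_1'=\delta I_1-\delta I_0',\qquad dI_2'=\delta I_2,\\
dE_2'=-SI_1',\qquad dE_3'=-\delta E_2'-SI_2',\qquad de_i=SI_i',\\
d(pC_2)=p(r)\,e_1+p(l)\,E_2',\\
d(pC_3)=(c-r)p\,C_2+p(r)\,e_2+p(l)\,E_3' .
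\end{gather*}
The unprimed row together with $I_3:=I_2'$ and $E_4:=e_2$ is a subcomplex. It is isomorphic to $\sQ_4$, gradings included, and we identify it with $\sQ_4$.

Let $F$ be multiplication by $P[u,v,v]$, where $u$ and $v$ are the dots at the NW and NE ends. It has degree $2N-4$ and commutes with all foams. On $E$ it equals $P[l,r,r]$. Let $\sM$ be the complex obtained from $\sQ_4$ by adding a term $E_5=E\{6N\}$ in degree $-5$, with
\[
dE_5=\delta F\,E_4 .
\]

\begin{lemma}\label{lem:maps}
There are local chain maps
\[
\sQ_5\{N-3\}\xrightarrow{\ f\ }\sW\xrightarrow{\ g\ }\sM .
\]
Moreover, $\sM$ is homotopy equivalent to the cone of a chain map
\begin{equation}\label{eq:cone}
\sQ_4\{2N-4\}\oplus I\{5N+1\}[4]\ \longrightarrow\ \sQ_5\{N-3\}\oplus\sQ_4 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The map $f$.} The terms of $\sQ_5\{N-3\}$ other than $E_5$ and $I_4$ form a subcomplex $\sQ_4\{2N-4\}$. On it, let $f$ be $F$ followed by the inclusion $\sQ_4\subset\sW$. Put $p_0=(l-c)P[c,l,r]$, and define
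\[
f(E_5)=p_0\,C_3,\qquad f(I_4)=\varepsilon(c-l)S^*\,C_2 .
\]
These maps preserve quantum degree, since the two sides of the first formula have degree $6N$ and those of the second have degree $5N+1$. Newton's interpolation formula reads
\[
P(c)=P(l)+(c-l)P[l,r]+(c-l)(c-r)P[c,l,r].
\]
As $P(c)=P(l)=0$, it gives $(c-r)p_0=(c-l)P[l,r]$. We also have $p_0(r)=\delta F$ and $p_0(l)=0$. Since $S^*S=\varepsilon P[l,r]$, we find
\[
df(E_5)=(c-l)P[l,r]\,C_2+\delta F\,E_4=f(SI_4+\delta E_4)=f(dE_5).
\]
Finally $df(I_4)=-\varepsilon\,\delta S^*e_1=0=f(dI_4)$. So $f$ is a chain map.

\emph{The map $g$.} Let $g$ be the identity on $\sQ_4$, and put
\[
g(I_0')=I_1,\qquad g(e_0)=E_2,\qquad g(E_3')=-E_4,\qquad g(I_1')=g(E_2')=g(e_1)=0 .
\]
If $p(c)$ has degree less than $N$ in $c$, let $\mu(p)$ be its coefficient of $c^{N-1}$, and put
\[
g(pC_2)=\delta\,p[l,r,r]\,E_4,\qquad g(pC_3)=-\mu(p)\,E_5 .
\]
These maps preserve quantum degree; note that $c^iC_2$ and $c^iC_3$ have degrees $4N+2i$ and $4N+2+2i$, while $E_4$ has degree $4N+2$.

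The identity $gd=dg$ on $I_0'$, $I_1'$, $E_2'$, $E_3'$, $e_0$ and $e_1$ can be read off from the list of differentials. On $pC_2$ both sides vanish, because $S\delta=0$. It remains to check it on $pC_3$. The representative of $(c-r)p$ of degree less than $N$ is $(c-r)p-\mu(p)P(c)$. Its divided difference at $l,r,r$ is $p[l,r]-\mu(p)F$. Using $p(l)-p(r)=\delta\,p[l,r]$, we obtain
\begin{align*}
gd(pC_3)&=\Bigl(\delta\bigl(p[l,r]-\mu(p)F\bigr)+p(r)-p(l)\Bigr)E_4\\
&=-\mu(p)\,\delta F\,E_4=dg(pC_3).
\end{align*}
So $g$ is a chain map.

\emph{Locality.} In each of $\sQ_5$, $\sW$ and $\sM$, the only term in degree $0$ is $I_0$, and every arrow into it is $\delta$. Since $\delta_h=0$, in each case $H^0$ of the colored complex is free of rank one, generated by $I_0$. For $\sQ_5$ and $\sW$ there is no other homology after coloring. Indeed, they are homotopy equivalent to complexes of tangle diagrams, in which only the oriented resolution survives. On $I_0$, the map $g_h$ is the identity, and $f_h$ is multiplication by $P[h,h,h]=\binom N2h^{N-2}\neq0$. So both maps are local.

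\emph{The cone.} Consider the map $\sQ_5\{N-3\}\oplus\sQ_4\to\sM$ given by $gf$ on the first summand and by the inclusion on the second. The map $gf$ equals $F$ on $\sQ_4\{2N-4\}$. It sends $E_5$ to $E_5$, since $\mu(p_0)=-1$. It sends $I_4$ to zero, since $c-l$ is linear in $c$. So our map is a split surjection in each homological degree. Its kernel is the direct sum of two subcomplexes: the graph of $-F$, which is isomorphic to $\sQ_4\{2N-4\}$, and the single term $I_4=I\{5N+1\}[4]$. Hence $\sM$ is homotopy equivalent to the cone of the inclusion of this kernel.
\end{proof}

\subsection{Computing \texorpdfstring{$s_N$}{sN}}

\begin{lemma}\label{lem:J}
We have $s_N(J)\leq(N-2)/(N-1)$.
\end{lemma}

\begin{proof}
The operation $Y\mapsto\den\bigl((Y+\sigma)\sigma^{-5}\bigr)$ takes $V+Q_3$ to $\den(U)$. It takes $Q_5$ to $\den(\one)$, the unlink of two components, for which $j=2(1-N)$. Applying it to $f$ and using \eqref{eq:local}, we get
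\[
j(\cx{\den(U)})\leq2(1-N)+N-3=-N-1 .
\]
By \eqref{eq:j} this says that $s_N(\den(U))\leq-1/(N-1)$. Adding the trefoil gives the claim.
\end{proof}

For the lower bound we replace $T$ by a complex that, like the complex of a positive tangle, has no terms in positive homological degree.

\begin{lemma}\label{lem:positive}
There is a local chain map $\cx T\to\sM'$, where $\sM'$ is a complex supported in homological degrees $\leq0$ whose term in degree $0$ is
\[
I\{2N-2\}\ \oplus\ (\one+\hat\one)\{4N-6\}.
\]
\end{lemma}

\begin{proof}
Let $\Phi(Y)=\bigl((Y+\sigma)\sigma^{-5}\bigr)+\hat\sigma^3$. We regard this as an operation both on antiparallel tangles and on complexes. Then $\Phi(V+Q_3)=T$, so $\Phi(g)$ gives a local map $\cx T\to\Phi(\sM)$. Also $\Phi(Q_m)=\sigma^{m-5}+\hat\sigma^3$. We apply $\Phi$ to the three kinds of summand in \eqref{eq:cone}.
\begin{itemize}
\item $\Phi(\sQ_5)\simeq\cx{\one+\hat\sigma^3}$. This diagram has three crossings, all positive. Its complex lies in degrees $\leq0$, with $(\one+\hat\one)\{3N-3\}$ in degree $0$.
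\item $\Phi(\sQ_4)\simeq\cx{\sigma^{-1}+\hat\sigma^3}$. This tangle is $Q_3$ rotated by $\pi$ in the plane. By Lemma~\ref{lem:zigzag}, its complex is homotopy equivalent to one in degrees $\leq0$, with $I\{2N-2\}$ in degree $0$.
\item $\Phi(I)\simeq\cx{\sigma^{-4}+\hat\sigma^3}$, since $I=Q_1$. This diagram has four negative crossings, so $\Phi(I)[4]$ is homotopy equivalent to a complex in degrees $\leq0$.
\end{itemize}
Make these replacements in the source and target of $\Phi$ applied to \eqref{eq:cone}, and let $\sM'$ be the resulting cone. Then $\sM'\simeq\Phi(\sM)$. The source contributes to the cone only in degrees $\leq-1$. So the term of $\sM'$ in degree $0$ is that of the target, which is as stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=0$ is clear, so let $k\geq1$. Lemmas~\ref{lem:cobordisms} and~\ref{lem:J} show that $s_N(K_k)$ is at most the stated value.

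For the reverse inequality, gluing $k$ copies of the map in Lemma~\ref{lem:positive} gives a local map
\[
\cx{K_k}\longrightarrow X:=\num(\sQ_2+\sM'+\cdots+\sM').
\]
All the pieces of $X$ lie in degrees $\leq0$. So a summand of $X^0$ is obtained by taking $I\{N-1\}$ from $\sQ_2$, together with one of the two degree $0$ summands from each copy of $\sM'$. Suppose that $\one+\hat\one$ is chosen $i$ times. The total shift is then
\[
(N-1)+(k-i)(2N-2)+i(4N-6).
\]
The tangle $\one+\hat\one$ is $E$ with one extra circle. So the closed web has $2i$ circles if $i\geq1$, and two circles if $i=0$. The least quantum degree contributed by a circle is $1-N$. The least quantum degree in our summand is therefore
\[
\begin{cases}(N-1)(2k+1)-2i&\text{if }1\leq i\leq k,\\ (N-1)(2k+1)-2(N-1)&\text{if }i=0.\end{cases}
\]
By \eqref{eq:local},
\[
j(\cx{K_k})\geq j(X)\geq(N-1)(2k+1)-2\max(k,N-1).
\]
By \eqref{eq:j} this means that
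\[
s_N(K_k)\geq k+1-\max\Bigl(\frac k{N-1},1\Bigr)=\min\Bigl(k,\ 1+k\,\frac{N-2}{N-1}\Bigr).\qedhere
\]
\end{proof}

\begin{remark}\label{rmk:J}
Taking $k=N-1$ in Theorem~\ref{thm:main} and Lemma~\ref{lem:cobordisms} shows that equality holds in Lemma~\ref{lem:J}. In other words $s_N(P(5,-3,2))=1/(N-1)$ for all $N$. This is consistent with \cite{lew14}, where the value is computed for $N=2,3$ and shown to be $0$ or $1/(N-1)$ in general.
\end{remark}

\subsection{Consequences}\label{subsec:consequences}

\begin{proof}[Proof of Proposition~\ref{prop:independent}]
Theorem~\ref{thm:main} can be rewritten as
\[
s_N(K_k)=k-\frac{\max(0,\,k-N+1)}{N-1}.
\]
The second difference of this function of $k$ is $-1/(N-1)$ at $k=N-1$, and zero elsewhere. So the knots
\[
Z_n=2K_{n-1}-K_n-K_{n-2}\qquad(n\geq2)
\]
have the required values.

The knot $10_{125}$ is quasialternating (see \cite[Section~1]{sqz}). On such knots, each of $s_2$, $\tau$ and $q_M$ equals minus half the signature \cite{MO,IT}. Since $s_2(J)=0$ by Remark~\ref{rmk:J}, all three vanish on $J$. By Lemma~\ref{lem:cobordisms}, all three equal $1$ on $K_k$ for every $k\geq1$. So they vanish on $Z_n$ for every $n\geq3$.

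Now evaluate a linear relation among $q_M,\tau,s_2,s_3,\ldots$ on $Z_n$ with $n\geq3$. We find that the coefficient of $s_n$ is zero. The coefficient of $q_M$ is then zero too, because $\tau$ and $s_2$ vanish on $9_{42}$ while $q_M$ does not \cite{ISST}. Lastly, $\tau$ and $s_2$ agree on the trefoil but are not equal \cite{HO}, so they are independent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:summand}]
For $N\geq3$, the homomorphism $(N-1)(s_N-s_2)$ takes integer values. It vanishes on $\cS$ by \cite[Proposition~1.4]{sqz}. Together these homomorphisms define a map
\[
\Theta\colon\cC/\cS\longrightarrow\prod_{N\geq3}\Z .
\]
By Proposition~\ref{prop:independent}, $\Theta$ sends $Z_3,Z_4,\ldots$ to the standard unit vectors. So its image has infinite rank. The image is countable, and every countable subgroup of a product of copies of $\Z$ is free \cite{specker}. A surjection onto a free abelian group splits, so $\cC/\cS\cong\ker\Theta\oplus\bigoplus_{\mathbb N}\Z$.
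\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Let $Y_k=K_k-(k-1)J$. In $\cC$ we have
\[
kY_k=K_k+(k-1)(K_k-kJ).
\]
So Lemma~\ref{lem:cobordisms} gives $g_4(kY_k)\leq2k-1$, and hence $\gst(Y_k)\leq2-1/k$. On the other hand, Theorem~\ref{thm:main} and Remark~\ref{rmk:J} give
\[
s_{k+1}(Y_k)=k-\frac{(k-1)^2}{k}=2-\frac1k .
\]
Since $s_{k+1}\leq\ell\leq\gst$, all three agree on $Y_k$.

For integers $a\geq0$ and $b$, it follows that $\ell(aY_k+bT_{2,3})=a(2-1/k)+b$. Every rational number has this form for some $k$, $a$ and $b$.
\end{proof}

\section{Some avenues that remain}\label{sec:open}

The knots $Z_3,Z_4,\ldots$ are independent in $\cC/\cS$, and any finitely many of them span a summand. Our splitting of $\Theta$ is not explicit, however.

\begin{question}
Do the knots $Z_3,Z_4,\ldots$ together span a summand of $\cC/\cS$?
\end{question}

Our obstructions are homomorphisms to $\Z$, so they cannot see torsion. A knot of finite order in $\cC/\cS$ has the same value under all slice torus invariants. A nontrivial such class would thus refute the conjecture of \cite{values} that this property characterizes squeezed knots. That conjecture remains open.

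\begin{question}
Does $\cC/\cS$ have torsion?
\end{question}

Finally, we have varied $N$ and kept the ground field fixed. The Rasmussen invariants over fields of different characteristics are also conjectured to be independent (see \cite{LZ,lew24}). Our proof does not address this. By Lemma~\ref{lem:cobordisms}, the knots $K_k$ cannot distinguish two slice torus invariants that both vanish on~$J$.

\appendix
\section{Complexes of the tangles \texorpdfstring{$Q_m$}{Qm}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:zigzag}]
Let $\Psi(X)=X+\cx{\hat\sigma^{-1}}$. This is an exact functor from the homotopy category of complexes of upward webs to that of antiparallel webs. By invariance under the second Reidemeister move, it is an equivalence. We have
\[
\Psi(\cx{\sigma^m})=\cx{Q_m},\qquad\Psi(\one)\simeq E,\qquad\Psi(\cx\sigma)\simeq I=\sQ_1 .
\]
In particular the lemma holds for $m=1$.

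We first identify $\Psi(B)$. The inclusion $\one\{N-1\}\to\cx\sigma$ has cone $B\{N\}[1]$. It is not null-homotopic, since it becomes an isomorphism after coloring by $h$. So $\Psi$ takes it to a nonzero degree-preserving map $E\{N-1\}\to I$, which by (F2) is a scalar multiple of $S$. Hence
\[
\Psi(B\{N\})\simeq\Gamma:=\bigl(E\{N-1\}\xrightarrow{\,S\,}I\bigr),
\]
with $E$ in homological degree $0$.

Now suppose that $\cx{Q_m}\simeq\sQ_m$. By (F1), $\cx{\sigma^{m+1}}$ is the cone of a map
\[
\cx{\sigma^m}B\{N\}\longrightarrow\cx{\sigma^m}\{N-1\}.
\]
Stacking with $\cx{\sigma^m}$ is an equivalence. So, by (F1) again, the homotopy classes of chain maps between these two complexes form a complex vector space of dimension one, and our map spans it. The source is homotopy equivalent to $B\{N+m(N+1)\}[m]$. Applying $\Psi$, we conclude that $\cx{Q_{m+1}}$ is homotopy equivalent to the cone of \emph{any} chain map
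\[
\Gamma\{m(N+1)\}[m]\longrightarrow\sQ_m\{N-1\}
\]
that is not null-homotopic.

Up to the signs of its terms, $\sQ_{m+1}$ is the cone of a chain map $u$ between these two complexes. The source of $u$ supplies the two new terms $E_{m+1}$ and $I_m$. The only component of $u$ is $\delta\colon I_m\to I_{m-1}$ if $m$ is odd, and $\delta\colon E_{m+1}\to E_m$ if $m$ is even. It remains to see that $u$ is not null-homotopic.

For reasons of homological degree, a null-homotopy can have only one component, from $I_m$ to $E_m$, and it has none if $m=1$. It would therefore express $\delta$ on $I$ as a map factoring through $E$, or $\delta$ on $E$ as a map factoring through $I$. By (F2), $\delta=v-w$ would then be a multiple of $P[v,w]$ in $A\otimes_RA$, where $v$ and $w$ are the dots on the two arcs. Setting $v$ and $w$ equal to distinct roots of $P$ kills $P[v,w]$ but not $v-w$, a contradiction. So $\cx{Q_{m+1}}\simeq\sQ_{m+1}$.
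\end{proof}

\end{document}
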